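\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Zm}{\mathbb Z_m}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Fh}{\hat F_m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}

\title{Weighted conformal prediction under covariate shift:\\ sharp rates for the process limit and for simultaneous coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The training-conditional coverage of weighted split conformal prediction is governed by a self-normalized weighted empirical process, which is known to have a Gaussian limit exactly when the likelihood ratio $v$ has a finite second moment. We give the rate of this convergence under that condition alone. For $m$ calibration points and $L$ levels, the error over all bands is bounded by an explicit functional of the law of $v$. A lower bound, valid for every law of $v$, matches it up to a constant when $L$ is fixed or the tail of $v$ is of a standard type, and up to $\log\log m$ in all cases. The worst-case error has exact order $m^{-1/2}\log(L\wedge m)$ for bounded ratios, including $v\equiv1$, and $m^{1/q-1/2}$ for a tail of index $q>2$. The same rates hold for the failure probability of a simultaneous coverage guarantee. The maximal coverage error behaves differently: its known rate $m^{-1/4}$ cannot be improved uniformly over bounded ratios, even for two levels. A bootstrap inflation nevertheless certifies any set of levels with slack $m^{-1/2}\log^{3/2}m$ when the ratio is bounded.
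\end{abstract}

\section{Introduction}

Weighted split conformal prediction \citep{tib} corrects for a change in the covariate law by giving each calibration score the weight $v=dQ_X/dP_X$. The coverage of the resulting set, given the $m$ calibration points, is random. It is determined by the weighted score process $\Zm$, the error of the weighted empirical distribution function of the scores multiplied by $\sqrt m$.

\citet{pb}, henceforth P26b, proved that $\Zm$ converges to a Gaussian process if and only if $K^2=\E_Pv^2<\infty$ (Theorem~3.1 and Corollary~3.4 there), and based simultaneous inference over levels on this limit. The only rate given there for several levels is $m^{-1/4}\log^{5/4}(Lm)$, for bounded ratios and $L$ levels. Open problem (iv) of that paper asks whether the truth is $m^{-1/2}$. This paper makes the limit theorem quantitative without adding a moment condition, shows that the resulting rate is sharp, and answers the question.

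\paragraph{Contributions.}
Let $w(x)$ be the upper $x/m$-quantile of $v$, which is roughly the $x$-th largest weight in the sample. Put
\begin{align}
R_{m,L}&=\frac1{\sqrt m}\Bigl\{\Bigl(\int_0^1w^2\Bigr)^{1/2}+\int_1^Lw(x)\frac{\dd x}x\Bigr\},\label{eq:R}\\
r_{m,L}&=\frac1{\sqrt m}\Bigl\{\Bigl(\int_0^1w^2\Bigr)^{1/2}+\sup_{1\le x\le L}w(x)\log x\Bigr\}.\label{eq:r}
\end{align}
\begin{enumerate}[leftmargin=*]
\item \emph{A rate for every ratio} (Theorem~\ref{thm:upper}). At any $L$ levels bounded away from $0$ and $1$, the probability that $\Zm$ lies in a band is within $CR_{m,L}$ of its limit. The bound $R_{m,\infty}$ covers a continuum of levels, and it tends to zero whenever $K<\infty$.
\item \emph{Sharpness} (Theorem~\ref{thm:lower}). For every law of $v$, the error is at least $c\,r_{m,L}$ for some joint law of weight and score and some $L$ levels. The two bounds have the same order for the tails in Table~\ref{tab}. In particular, a factor $\log L$ is necessary even without any shift.
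\item \emph{Coverage} (Section~\ref{sec:cov}). These rates pass without loss to the failure probability of inflated prediction sets. They do not pass to the maximal coverage error. That statistic converges at the rate $m^{-1/2}$ for a fixed model and grid, but the exponent $1/4$ of P26b is optimal in the uniform sense in which it was proved. A small change to the bootstrap avoids this obstruction.
\end{enumerate}

\paragraph{Relation to the literature.}
\citet{px} and \citet{pa} give finite-sample bounds on the coverage, and \citet{gazin} gives a process limit for bounded weights that are functions of the score.

The closest rates come from high-dimensional central limit theorems. The $m^{-1/4}$ bound of \citet{cckk22} was improved, for unrestricted covariance, to $m^{-1/3}$ by \citet{gz}, and to $m^{-1/2}$ up to logarithms by \citet{lm} and \citet{cckk26}, henceforth CCKK26. \citet{al} obtain the optimal logarithmic factor when the covariance is well conditioned, which fails for nearby levels. Table~\ref{tab} shows what CCKK26 gives for the numerator of $\Zm$. Their bound for bounded summands has a square-root logarithm that they conjecture to be removable. We remove it for the present process and also remove the logarithms under polynomial tails. Their theorems apply to general random vectors, whereas ours use the ordering of the scores.

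For boundary crossing by a random walk, the rate $m^{-1/2}$ is classical for Lipschitz boundaries \citep{nagaev,sak74}. For $v\equiv1$, the bound $m^{-1/2}\log m$ for arbitrary boundaries follows from \citet{kmt}; we have not found the matching lower bound for band probabilities in the literature. \citet{sak06,sak11} gives couplings of partial sums under general moment conditions.

Our upper bound takes the coupling of \citet{sak84} as an input. It also uses a dyadic decomposition in the manner of \citet{kmt}, a double Gaussian integration by parts as in CCKK26, and de-Poissonization by monotonicity in the spirit of \citet{joh}. The lower bound uses the contraction method \citep{nr}.

\begin{table}[t]
\centering\small
\caption{Gaussian approximation at $2\le L\le m$ levels, with $\ell=\log L$. The P26b rate is stated there for the maximal coverage error. The CCKK26 column uses their Proposition~G.1, Corollary~2 and Theorem~2(i), with bounded Gaussian width; its third entry assumes $\E v^q<\infty$. The first three entries of the last column are exact worst-case orders.}
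\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
ratio & P26b & CCKK26 & this paper\\
\midrule
bounded & $m^{-1/4}\log^{5/4}m$ & $m^{-1/2}\ell^{3/2}$ & $m^{-1/2}\ell$\\
exponential tail & no rate & $m^{-1/2}\ell\log^{3/2}m$ & $m^{-1/2}\ell\log m$\\
tail index $q>2$ & no rate & $m^{1/q-1/2}\ell^{1-1/q}\log^{1/2-1/q}m$ & $m^{1/q-1/2}$\\
only $K<\infty$ & no rate & -- & between $r_{m,L}$ and $R_{m,L}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Setting and two identities}

The score function is fixed. The calibration points are i.i.d.\ from $P$, with scores $S_i$ and weights $v_i$, where $v=dQ/dP$ and $K^2=\E v^2<\infty$. Expectations are under $P$. Let $F_Q$ be the distribution function of the score under $Q$, and let $U=F_Q(S)$, randomized in the usual way at atoms. Then
\[
\E\bigl[v\ind\{U\le t\}\bigr]=t\qquad(0\le t\le1).
\]
We index all processes by the level $t\in[0,1]$:
\[
\Fh(t)=\frac{\sum_iv_i\ind\{U_i\le t\}}{\sum_iv_i},\qquad
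\Zm(t)=\sqrt m\,(\Fh(t)-t),\qquad
\Lb(t)=W(G(t))-tW(K^2).
\]
Here $\Fh=0$ if all weights vanish, $W$ is a standard Brownian motion, and $G(t)=\E[v^2\ind\{U\le t\}]$ is continuous and strictly increasing. The process of P26b at a threshold $s$ is $\Zm(F_Q(s))$, and its limit is $\Lb(F_Q(s))$. Throughout, $\|\cdot\|$ is the supremum norm.

Both identities below are taken from P26b. Let $h_t=v(\ind\{U\le t\}-t)$, let $H_m(t)$ be the sum of $h_t$ over the sample, and let $\bar v$ be the mean weight. The first identity is $\Zm=H_m/(\sqrt m\,\bar v)$ on $\{\bar v>0\}$. Symmetrization and Doob's inequality, Chebyshev's inequality, and the bound $\|\Zm\|\le\sqrt m$ give in turn
\begin{equation}\label{eq:mom}
\E\|H_m\|^2\le CK^2m,\qquad \Prob(\bar v<\tfrac12)\le\frac{4K^2}m,\qquad \E\Bigl\|\Zm-\frac{H_m}{\sqrt m}\Bigr\|\le\frac{CK^2}{\sqrt m}.
\end{equation}

For the second identity let $F_Q$ be continuous. The set whose threshold is the weighted $\beta$-quantile of the scores has training-conditional coverage $\hat u(\beta)=\inf\{t\in[0,1]:\Fh(t)\ge\beta\}$, where $\inf\emptyset=1$. For $0<t<1$,
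\begin{equation}\label{eq:dual}
\{\hat u(\beta)<t\}=\{\Fh(t-)\ge\beta\},
\end{equation}
and $\Fh(t-)=\Fh(t)$ almost surely at each fixed $t$.

Finally, put $v^*(u)=\inf\{a\ge0:\Prob(v>a)\le u\}$ and $w(x)=v^*(x/m)$. The function $w$ is nonincreasing and vanishes on $[m,\infty)$. It maps Lebesgue measure on $(0,m)$ to $m$ times the law of $v$. Since $\E v=1$, we have $\int_0^1w^2\ge1$, so $R_{m,L}\ge r_{m,L}\ge m^{-1/2}$.

\section{The rate of convergence of the weighted score process}\label{sec:rate}

\subsection{The quantitative functional limit theorem}

Fix $\beta_0\in(0,1/2)$. For a finite set $\Tc$ of levels define
\[
\Delta_m(\Tc)=\sup_{a,b:\Tc\to[-\infty,\infty]}\bigl|\Prob(a\le\Zm\le b\text{ on }\Tc)-\Prob(a\le\Lb\le b\text{ on }\Tc)\bigr| .
\]
The supremum is unchanged if the inequalities are made strict.

\begin{theorem}[upper bound]\label{thm:upper}
Assume $K<\infty$, and let $\Tc\subset[0,1]$ have at most $L$ points.
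\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every convex $f:\R^\Tc\to\R$ that is $1$-Lipschitz in the supremum norm,
\[
|\E f(\Zm)-\E f(\Lb)|\le C(K)\,R_{m,L}.
\]
\item If $\Tc\subset[\beta_0,1-\beta_0]$, then $\Delta_m(\Tc)\le C(K,\beta_0)\,R_{m,L}$.
\end{enumerate}
\end{theorem}

The constants do not depend on the spacing of the levels. By monotone convergence the bounds therefore extend, with $R_{m,\infty}$, to countable sets of levels and to suprema over intervals. Since $w(x)^2\le(m/x)\int_0^{x/m}v^{*2}$, dominated convergence gives $R_{m,\infty}\to0$. Part (a), applied to the modulus of continuity, thus recovers the tightness in Theorem~3.1 of P26b.

The proof is in Appendix~\ref{app:upper}. Observations with very low or very high scores act as a Gaussian smoother, which turns a band probability into the mean of a difference of convex Lipschitz functions. Convexity allows a Poisson sample size. The weights are then grouped by magnitude, and a group of $n$ weights of size at most $a$ costs $a\log(L\wedge n)/\sqrt m$.

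\subsection{Sharpness}

Fix the law of $v$. Let $\Delta^*_{m,L}$ be the supremum of $\Delta_m(\Tc)$ over all joint laws of weight and score with this marginal and all sets $\Tc\subset[\beta_0,1-\beta_0]$ of at most $L$ points.

\begin{theorem}[lower bound]\label{thm:lower}
For every law of $v$ with $K<\infty$ there is $m_0$ such that, for all $m\ge m_0$ and $2\le L\le\infty$,
\[
c(K)\,r_{m,L}\le\Delta^*_{m,L}\le C(K,\beta_0)\,R_{m,L}.
\]
The lower bound holds already for one-sided bands and a continuous $F_Q$. Moreover, $R_{m,L}\le C\,r_{m,L}\log\log(16+L\wedge m)$.
\end{theorem}

The proof (Appendix~\ref{app:lower}) places the levels on a Cantor-like set. Each generation of the set shifts the expected maximum by a constant multiple of the size of one weight, always in the same direction.

\begin{corollary}[exact orders]\label{cor:orders}
Let $\ell=\log(L\wedge m)$ and $m\ge m_0$. Uniformly in $2\le L\le\infty$, with constants depending on $\beta_0$ and the law of $v$,
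\[
\sqrt m\,\Delta^*_{m,L}\asymp
\begin{cases}
\ell&\text{if $v$ is bounded},\\
\ell\log^\gamma m&\text{if }v^*(u)\asymp\log^\gamma(1/u)\text{ as }u\to0,\ \gamma>0,\\
e^{\sqrt{2\log m}}\min\{\ell,\sqrt{\log m}\}&\text{if }v=e^{X-1/2},\ X\sim N(0,1),\\
m^{1/q}&\text{if }\Prob(v>a)\asymp a^{-q}\text{ as }a\to\infty,\ q>2.
\end{cases}
\]
For fixed $L\ge2$ and every law with $K<\infty$, $\Delta^*_{m,L}\asymp(\int_0^{1/m}v^{*2})^{1/2}$.
\end{corollary}

\begin{proof}
In the first two cases, bound $R_{m,L}$ by monotonicity of $w$ and take $x=(L\wedge m)^{1/2}$ in \eqref{eq:r}. In the third, $w(e^y)\le Ce^{\sqrt{2\log m}-y/\sqrt{2\log m}}$ for all real $y$, and the reverse inequality holds with another constant for $0\le y\le\sqrt{\log m}$. In the last case, and for fixed $L$, the first term of \eqref{eq:R} dominates.
\end{proof}

The third case is the unit Gaussian mean shift. When $v\equiv1$ there is only one joint law of $(v,U)$. The corollary then says that, over arbitrary boundaries, the non-crossing probabilities of the uniform empirical process on $[\beta_0,1-\beta_0]$ converge at exactly the rate $m^{-1/2}\log m$.

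\section{The coverage process and uniform training-conditional inference}\label{sec:cov}

In this section $F_Q$ is continuous and $\Bc\subset[\beta_0,1-\beta_0]$. The proofs of the two theorems are in Appendix~\ref{app:cov}.

\subsection{Simultaneous guarantees}

Suppose that the set for the nominal level $\beta$ is run at the level $\beta+c(\beta)/\sqrt m$. By \eqref{eq:dual}, it under-covers exactly when $\Zm(\beta)\ge c(\beta)$, up to a null event. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore give the following.

\begin{corollary}\label{cor:infl}
If $K<\infty$ and $\Bc$ has at most $L$ points, then for every $c:\Bc\to\R$,
\[
\Bigl|\Prob\bigl(\exists\beta\in\Bc:\hat u(\beta+c(\beta)/\sqrt m)<\beta\bigr)-\Prob\bigl(\exists\beta\in\Bc:\Lb(\beta)>c(\beta)\bigr)\Bigr|\le C(K,\beta_0)R_{m,L}.
\]
For $L\ge2$ and $m\ge m_0$, the supremum of the left side over $c$, $\Bc$ and the joint laws with a given law of $v$ is at least a constant multiple of $r_{m,L}$.
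\end{corollary}

\subsection{The maximal coverage error}

For levels $b_1<\dots<b_L$ in $[\beta_0,1-\beta_0]$ put $\sigma_j^2=\Var\Lb(b_j)$ and
\[
T_m=\max_j\frac{\sqrt m\,(b_j-\hat u(b_j))}{\sigma_j},\qquad T=\max_j\frac{\Lb(b_j)}{\sigma_j},\qquad D_m=\sup_x|\Prob(T_m\le x)-\Prob(T\le x)|.
\]
Theorem~5.2 of P26b gives $D_m\le CBm^{-1/4}\log^{5/4}(Lm)$, uniformly over all grids and all models with $v\le B$.

\begin{theorem}[the exponent $1/4$ is sharp]\label{thm:quarter}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all large $m$ there is a model with $1/2\le v\le2$ in which the two levels $1/2$ and $1/2+m^{-1/2}$ give $D_m\ge c\,m^{-1/4}$, with $c>0$ absolute.
\item For a fixed model with bounded $v$ and a fixed grid, $D_m=O(m^{-1/2})$.
\end{enumerate}
\end{theorem}

The reason for (a) is that $T_m$ involves $\Zm$ at points displaced by about $m^{-1/2}$ from the nominal levels. The clock $G$ may run at a different speed there. Corollary~\ref{cor:infl} involves no such displacement. Part (b) follows the route suggested in P26b.

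\subsection{Bootstrap}

With independent standard normal multipliers $\xi_i$, let
\[
\hat{\mathbb Z}^\xi_m(t)=\frac1{\sqrt m\,\bar v}\sum_{i=1}^m\xi_iv_i\bigl(\ind\{U_i\le t\}-\Fh(t)\bigr),
\]
set to zero if $\bar v=0$. The value $\hat{\mathbb Z}^\xi_m(\hat u(\beta))$ depends only on the weights and on which scores lie below the weighted $\beta$-quantile, so it can be computed. We take its supremum over a slightly enlarged set of levels.

\begin{theorem}[feasible guarantee]\label{thm:boot}
Assume $v\le B$. Let $\Bc\subset[\beta_0,1-\beta_0]$ be any nonempty set, and let $\delta\in(0,1)$ and $m\ge2$. Let $\hat c$ be the conditional $(1-\delta)$-quantile of the supremum of $\hat{\mathbb Z}^\xi_m(\hat u(\beta))$ over all $\beta\in(0,1)$ within distance $m^{-1/2}\log m$ of $\Bc$. Then
\[
\Prob\bigl(\exists\beta\in\Bc:\hat u(\beta+\hat c/\sqrt m)<\beta\bigr)\le\delta+C(B,\beta_0)\,m^{-1/2}\log^{3/2}m .
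\]
\end{theorem}

The bound also holds for the sets of \citet{tib}, which contain the ones used here. The corresponding guarantee in P26b (Corollary~5.3, in studentized form) is for finite grids and has slack $m^{-1/4}\log^{5/4}(Lm)$.

\section{Discussion}

\paragraph{What determines the rate.}
The limit law depends on the weights through their second moments. The worst-case error of the limit depends on the largest weights: the first term of \eqref{eq:R} is the variance carried by weights too rare to be seen reliably, and the second adds a contribution from each scale that the levels resolve. The lower bounds are worst cases, with levels and joint laws that may depend on $m$. A particular model with a regular boundary can converge faster.

\paragraph{Open problems.}
(i) For irregular tails and unbounded $L$, the two sides of Theorem~\ref{thm:lower} can differ by an unbounded factor, at most $\log\log m$. We expect $r_{m,L}$ to be the true order but have not proved it. (ii) We do not know whether the power $3/2$ in Theorem~\ref{thm:boot} can be lowered to $1$. (iii) Our constants are not explicit, and estimated ratios are not treated.

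\begin{thebibliography}{99}\small
\bibitem[Aronow and Lopatto(2026)]{al} P.~M. Aronow and P. Lopatto. Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067, 2026.
\bibitem[Chernozhukov et~al.(2022)]{cckk22} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50, 2022.
\bibitem[Chernozhukov et~al.(2026)]{cckk26} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474, 2026.
\bibitem[Gao and Zhang(2026)]{gz} Z. Gao and W. Zhang. Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221, 2026.
\bibitem[Gazin(2024)]{gazin} U. Gazin. Asymptotics for conformal inference. Preprint, 2024.
\bibitem[Johansson(1998)]{joh} K. Johansson. The longest increasing subsequence in a random permutation and a unitary random matrix model. \emph{Math. Res. Lett.} 5, 1998.
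\bibitem[Koml\'os et~al.(1975)]{kmt} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF, I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 1975.
\bibitem[Lopes and Masini(2026)]{lm} M.~E. Lopes and R. Masini. High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923, 2026.
\bibitem[Nagaev(1970)]{nagaev} S.~V. Nagaev. On the speed of convergence in a boundary problem, I, II. \emph{Theory Probab. Appl.} 15, 1970.
\bibitem[Neininger and R\"uschendorf(2004)]{nr} R. Neininger and L. R\"uschendorf. A general limit theorem for recursive algorithms and combinatorial structures. \emph{Ann. Appl. Probab.} 14, 2004.
\bibitem[Petrov(1995)]{petrov} V.~V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem[Pournaderi(2026a)]{pa} M. Pournaderi. Sharp training-conditional coverage for conformal prediction under covariate shift. arXiv:2609.33456, 2026.
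\bibitem[Pournaderi(2026b)]{pb} M. Pournaderi. Weighted conformal prediction under covariate shift: process limits, estimated weights and efficiency. arXiv:2611.20052, 2026.
\bibitem[Pournaderi and Xiang(2026)]{px} M. Pournaderi and Y. Xiang. Training-conditional coverage bounds under covariate shift. 2026.
\bibitem[Sakhanenko(1974)]{sak74} A.~I. Sakhanenko. On the speed of convergence in a boundary problem. \emph{Theory Probab. Appl.} 19, 1974.
\bibitem[Sakhanenko(1984)]{sak84} A.~I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. \emph{Trudy Inst. Mat.} (Novosibirsk) 3, 1984.
\bibitem[Sakhanenko(2006)]{sak06} A.~I. Sakhanenko. Estimates in the invariance principle in terms of truncated power moments. \emph{Sibirsk. Mat. Zh.} 47, 1355--1371, 2006.
\bibitem[Sakhanenko(2011)]{sak11} A.~I. Sakhanenko. A general estimate in the invariance principle. \emph{Sibirsk. Mat. Zh.} 52, 876--893, 2011.
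\bibitem[Tibshirani et~al.(2019)]{tib} R.~J. Tibshirani, R.~F. Barber, E.~J. Cand\`es and A. Ramdas. Conformal prediction under covariate shift. \emph{NeurIPS}, 2019.
\bibitem[Zaitsev(2002)]{zai} A.~Yu. Zaitsev. Estimates for the strong approximation in multidimensional central limit theorem. \emph{Proc. ICM}, 2002. arXiv:math/0304373.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

The letter $\zeta$, with or without indices, denotes a standard normal variable, with density $\phi$ and distribution function $\Phi$. A \emph{Poisson sum} is a centered compound Poisson variable. We use three facts.

\begin{itemize}[leftmargin=2.2em]
\item[(S)] (\citealp{sak84}; see \citealp[Theorem~1]{zai}.) Let $\xi_j$ be independent and centered, with $\E|\xi_j|^3e^{|\xi_j|/\tau}\le\tau\E\xi_j^2$ and total variance $s^2$. They can be coupled with independent centered normal variables of the same variances so that the maximal difference $D$ of the partial sums satisfies $\E e^{cD/\tau}\le1+s/\tau$, with $c$ absolute.
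\item[(B)] (Nonuniform Berry--Esseen bound; \citealp[Chapter~5]{petrov}.) If $X$ is a sum of i.i.d.\ centered variables whose third absolute moments add up to at most $Ms^2$, where $s^2=\Var X>0$, then
\[
|\Prob(X\le y)-\Phi(y/s)|\le CMs^2(s+|y|)^{-3}.
\]
In particular $|\E g(X)-\E g(s\zeta)|\le CM$ for $1$-Lipschitz $g$.
\item[(N)] For all $z\in\R$ and $\eta>0$, $\Prob(|\zeta-z|\le\eta(1+\zeta^2))\le C\eta$. This follows by splitting according to the integer part of $|\zeta|$.
\end{itemize}
Divide a Poisson sum with L\'evy measure $\nu$ on $(0,M]$ into $k$ i.i.d.\ pieces $\xi$. As $k\to\infty$, $k\E|\xi|^3e^{|\xi|/\tau}\to\int x^3e^{x/\tau}\dd\nu$, while $k\E\xi^2=\int x^2\dd\nu$. Hence (B) holds for Poisson sums with jumps at most $M$, and (S) applies to their pieces with $\tau=2M$.

\subsection{Independent increments}

Call $f:\R^N\to\R$ \emph{admissible} if it is a $1$-Lipschitz function, in the supremum norm, of the partial sums of its arguments. Constants in this subsection are absolute.

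\begin{lemma}[the cubic term]\label{lem:cubic}
Let $Z_j\sim N(0,\sigma_j^2)$, $j\le N$, be independent with $\sigma_j>0$. Let $f$ be admissible, $F(x)=\E f(x+Z)$ and $|\kappa_j|\le\sigma_j^2$. Then
\[
\Bigl|\sum_j\kappa_j\,\partial_j^3F(0)\Bigr|\le C\log(2N).
\]
\end{lemma}

\begin{proof}
Bisect $\{1,\dots,N\}$ repeatedly to get a binary tree of intervals of depth $\lceil\log_2N\rceil$. For a node $I$ put
\[
\sigma_I^2=\sum_{j\in I}\sigma_j^2,\qquad\kappa_I=\sum_{j\in I}\kappa_j,\qquad\zeta_I=\sigma_I^{-1}\sum_{j\in I}Z_j.
\]
Let $\partial_I$ be the derivative along the vector $e_I=(\sigma_j^2\ind\{j\in I\}/\sigma_I^2)_j$. In a Gaussian integration by parts, $\partial_I\partial_{I'}$ becomes multiplication by $(\zeta_I\zeta_{I'}-\E\zeta_I\zeta_{I'})/(\sigma_I\sigma_{I'})$.

Let $I$ have children $I_1,I_2$, and put $\theta_i=\sigma_{I_i}^2/\sigma_I^2$ and $g=e_{I_1}-e_{I_2}$. Then $e_{I_1}-e_I=\theta_2g$ and $e_{I_2}-e_I=-\theta_1g$, so
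\begin{multline}\label{eq:node}
\kappa_{I_1}\partial_{I_1}^3+\kappa_{I_2}\partial_{I_2}^3-\kappa_I\partial_I^3\\
=\partial_g\bigl[\kappa_{I_1}\theta_2(\partial_{I_1}^2+\partial_{I_1}\partial_I+\partial_I^2)-\kappa_{I_2}\theta_1(\partial_{I_2}^2+\partial_{I_2}\partial_I+\partial_I^2)\bigr].
\end{multline}
The operator $\sum_j\kappa_j\partial_j^3$ is the sum of these over the internal nodes, plus $\kappa_{\rm root}\partial_{\rm root}^3$. The root term contributes at most $C$, after two integrations by parts.

Let $\pi$ be the gradient of $f$ with respect to the partial sums, so that $\sum_i|\pi_i|\le1$ almost everywhere. The partial sums of $g$ lie in $[0,1]$ and vanish outside $I$. Hence $|\partial_gf|\le\sum_{i\in I}|\pi_i|$. Write
\[
\zeta_{I_1}=\sqrt{\theta_1}\,\zeta_I+\sqrt{\theta_2}\,\eta_I,\qquad\zeta_{I_2}=\sqrt{\theta_2}\,\zeta_I-\sqrt{\theta_1}\,\eta_I .
\]
The $\eta_I$ and $\zeta_{\rm root}$ are independent standard normal variables. Since $|\kappa_{I_i}|\le\theta_i\sigma_I^2$, the bracket in \eqref{eq:node} becomes a weight of absolute value at most
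\[
C\{\theta_2(1+\zeta_{I_1}^2)+\theta_1(1+\zeta_{I_2}^2)+\theta_1\theta_2(1+\zeta_I^2)\}\le C(1+\eta_I^2+\theta_1\theta_2\zeta_I^2).
\]
The internal nodes therefore contribute at most $C\,\E\max_i\sum_{I\ni i}(1+\eta_I^2+\theta_1\theta_2\zeta_I^2)$.

For either child, convexity gives $\zeta_{I_k}^2\le\sqrt{\theta_k}\,\zeta_I^2+2\eta_I^2$. Also $\theta_1\theta_2\le2(1-\sqrt{\theta_k})$. Thus
\[
\theta_1\theta_2\zeta_I^2\le2(\zeta_I^2-\zeta_{I_k}^2)+4\eta_I^2,
\]
and the first term telescopes along a path. What remains is the depth plus the expected maximum of $N$ chi-square variables with $O(\log2N)$ degrees of freedom each. This is $O(\log2N)$.
\end{proof}

\begin{lemma}[bounded jumps]\label{lem:jumps}
Let $\xi_1,\dots,\xi_N$ be independent Poisson sums with jumps in $(0,a]$, variances $\sigma_j^2$ and total variance $\sigma^2$. Let $Z_j\sim N(0,\sigma_j^2)$ be independent. For admissible $f$,
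\[
|\E f(\xi)-\E f(Z)|\le Ca\log\bigl(2+\min\{N,\sigma/a\}\bigr).
\]
\end{lemma}

\begin{proof}
Take $a=1$ and discard increments of variance zero. The bound $C\log(2+\sigma)$ follows from (S) and Jensen's inequality.

For the other bound put $\tau=N^2$. By splitting its L\'evy measure proportionally, write $\xi_j=\xi_j'+\xi_j''$ with independent terms and $\Var\xi_j'=\min\{\sigma_j^2,\tau^2\}$. By the first bound, replacing all $\xi'_j$ by normal variables costs $C\log(2N)$. Let $\mu_j$ be the law of the $j$-th increment after this step, and let $\gamma_j=N(0,\sigma_j^2)$. Either $\mu_j=\gamma_j$, or $\mu_j$ is the law of $\xi_j''+\tau\zeta$. By (B), the two laws are within $C$ on $1$-Lipschitz functions, and within $C/\tau$ in total variation.

We claim that for $1$-Lipschitz $g$,
\begin{equation}\label{eq:edge}
\int g\dd(\mu_j-\gamma_j)=\frac{\kappa_j}6(g*\gamma_j)'''(0)+O(1/\tau),
\end{equation}
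where $\kappa_j\le\sigma_j^2$ is the third cumulant of $\xi_j''$. Let $\nu$ and $s^2$ be the L\'evy measure and the variance of $\xi_j''$. For $\lambda\in[0,1]$, let $X_\lambda$ be a Poisson sum with L\'evy measure $\lambda\nu$. Put $\tau_\lambda^2=\tau^2+(1-\lambda)s^2$ and $g_\lambda=g*N(0,\tau_\lambda^2)$, so that $\|g_\lambda^{(4)}\|\le C\tau_\lambda^{-3}$. Then
\begin{align*}
\frac{\dd}{\dd\lambda}\E g_\lambda(X_\lambda)
&=\E\int\Bigl[g_\lambda(X_\lambda+x)-g_\lambda(X_\lambda)-xg_\lambda'(X_\lambda)-\frac{x^2}2g_\lambda''(X_\lambda)\Bigr]\nu(\dd x)\\
&=\frac{\kappa_j}6\E g_\lambda'''(X_\lambda)+O(s^2\tau_\lambda^{-3}).
\end{align*}
By (B), $\E g_\lambda'''(X_\lambda)=(g*\gamma_j)'''(0)+O(\tau_\lambda^{-3})$. Since $\kappa_j\le s^2$ and $\int_0^1s^2\tau_\lambda^{-3}\dd\lambda\le2/\tau$, \eqref{eq:edge} follows.

Telescoping twice gives
\[
\bigotimes_j\mu_j-\bigotimes_j\gamma_j=\sum_j(\mu_j-\gamma_j)\otimes\bigotimes_{k\ne j}\gamma_k+\sum_{i<j}(\mu_i-\gamma_i)\otimes(\mu_j-\gamma_j)\otimes\varpi_{ij},
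\]
where the $\varpi_{ij}$ are product probability measures on the other coordinates. The function $f$ is $1$-Lipschitz in each argument. So each term of the double sum contributes at most $C/\tau$, and their total is $O(1)$. By \eqref{eq:edge} and Lemma~\ref{lem:cubic}, the single sum contributes $O(\log2N)$.
\end{proof}

\subsection{Convex functions of the sample}

Suppose that $P=pP^s+(1-p)P^r$, where $0\le p<1$ and $v\le M$ under $P^s$. Accordingly, mark each observation as \emph{special} or \emph{regular}. Let $h=(h_t)_{t\in\Tc}$. Put $\tilde h=h$ for a regular observation and $\tilde h=P^sh$ for a special one, so that $\E\tilde h=0$. Let $\tilde H_n$ be the sum of $\tilde h$ over $n$ observations, and let $\tilde\Lb$ be centered Gaussian with the covariance of $\tilde h$. Since $\tilde h$ is a conditional expectation of $h$, we have $\E\|\tilde H_m\|^2\le CK^2m$ and $\E\|\tilde\Lb\|\le CK$.

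\begin{proposition}\label{prop:convex}
If $\Tc$ has at most $L$ points and $f$ is convex and $1$-Lipschitz, then
\[
|\E f(\tilde H_m)-\E f(\sqrt m\,\tilde\Lb)|\le C(K,M)\sqrt m\,R_{m,L}.
\]
\end{proposition}

\begin{proof}
We may assume $m\ge4$. Let $N_\lambda$ be Poisson with mean $\lambda\le2m$, independent of the observations, and put $A(\lambda)=\E f(\tilde H_{N_\lambda})$.

\emph{Poisson sample size.} We have $\tilde H_{N_\lambda}(t)=Y(t)-tY(1)+N^sP^sh_t$. Here $Y(t)$ is the centered total weight of the regular points with $U\le t$, and $N^s$ is the centered number of special points, independent of $Y$. By (B), replacing $N^s$ by a normal variable costs $CM$.

The process $Y$ enters through at most $L+1$ independent increments. Its points have intensity at most $2mP$, so those with $v>w(x)$ have total intensity at most $2x$. Let $n_0=1$, $n_1=2$, $n_{k+1}=n_k^2$, with the first term that reaches $L$ replaced by $L$ and the sequence stopped there. Split $Y$ into independent parts by the size of the weight, and replace the parts by their Gaussian counterparts one at a time.
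\begin{itemize}[leftmargin=*]
\item The part with $v>w(1)$ has variance at most $2\int_0^1w^2$. By Doob's inequality it costs $C(\int_0^1w^2)^{1/2}$.
\item The part with $w(n_{k+1})<v\le w(n_k)$ has variance at most $2n_{k+1}w(n_k)^2$. By Lemma~\ref{lem:jumps} it costs $Cw(n_k)\log(2n_k)$.
\item The part with $v\le w(L)$ costs $Cw(L)\log(2L)$, by the same lemma.
\end{itemize}
Now $w(1)^2\le\int_0^1w^2$ and $w(L)\log L\le\int_1^Lw(x)\dd x/x$. For $k\ge1$ and $n_k<L$, we also have $w(n_k)\log n_k\le2\int_{n_{k-1}}^{n_k}w(x)\dd x/x$. Summing,
\begin{equation}\label{eq:pois}
|A(\lambda)-\E f(\sqrt\lambda\,\tilde\Lb)|\le C\sqrt m\,R_{m,L}.
\end{equation}

\emph{Fixed sample size.} Put $a_n=\E f(\tilde H_n)$. By convexity $d_n=a_{n+1}-a_n\ge0$, and
\[
A(m)-a_m=\sum_{n\ge m}d_n\Prob(N_m>n)-\sum_{n<m}d_n\Prob(N_m\le n).
\]
Let $\lambda_\pm=m\pm\sqrt m$. There is an absolute $c>0$ such that
\[
\frac{\Prob(N_{\lambda_+}>n)}{\Prob(N_m>n)}\ge1+c\quad(n\ge m),\qquad
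\frac{\Prob(N_{\lambda_-}\le n)}{\Prob(N_m\le n)}\ge1+c\quad(n<m).
\]
Indeed, the Poisson family has monotone likelihood ratio, so these ratios are smallest at $n=m$ and $n=m-1$. There they exceed one for each $m$ and tend to $2\Phi(1)>1$.

Since $A(\lambda)=a_0+\sum_nd_n\Prob(N_\lambda>n)$, it follows that
\[
|A(m)-a_m|\le c^{-1}\{A(\lambda_+)-A(\lambda_-)\}.
\]
By \eqref{eq:pois} and $\sqrt{\lambda_+}-\sqrt{\lambda_-}\le C$, the right side is at most $C\sqrt m\,R_{m,L}$. Combine this with \eqref{eq:pois} at $\lambda=m$.
\end{proof}

Part (a) of Theorem~\ref{thm:upper} follows from the case $p=0$, by rescaling and \eqref{eq:mom}.

\subsection{From convex functions to bands}

The next lemma allows a singular covariance, which occurs when $v$ is constant. A set $I\subset\R^2$ is \emph{increasing} if $I+[0,\infty)^2\subset I$.

\begin{lemma}\label{lem:plane}
Let $V_0,V_1$ take values in $[c_0,M]$, where $c_0>0$, with means $\mu_i$ and variances $\sigma_i^2$. Let $\xi_1,\dots,\xi_n$ be i.i.d., distributed as $(V_0,0)$ or $(0,-V_1)$ with probability $1/2$ each. Put
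\[
\Gamma=\tfrac12(\mu_0,\mu_1)\zeta+2^{-1/2}(\sigma_0\zeta_0,\sigma_1\zeta_1),
\]
with independent $\zeta,\zeta_0,\zeta_1$; this vector has the covariance of $\xi_1$. For every increasing Borel set $I$,
\[
\Bigl|\Prob\Bigl(\sum_i\xi_i\in I\Bigr)-\Prob(n\E\xi_1+\sqrt n\,\Gamma\in I)\Bigr|\le C(c_0,M)\,n^{-1/2}.
\]
\end{lemma}

\begin{proof}
The sum has the law of $(X_J,-X'_{n-J})$. Here $J$ is binomial$(n,1/2)$, $X$ and $X'$ are random walks with steps $V_0$ and $V_1$, and the three are independent. Each value of $J$ has probability $O(n^{-1/2})$, and $J\in[n/4,3n/4]$ except with probability $O(1/n)$. We consider only values $k$ in this range.

Given $X'$ and $J=k$, the event says that $X_k$ lies in a half-line whose endpoint $u_k$ is nonincreasing in $k$. The finite numbers $y_k=u_k-k\mu_0$ are therefore $c_0$-separated. Put $s=\sigma_0\sqrt n$. By (B), replacing $X_k$ by $k\mu_0+\sigma_0\sqrt k\,\zeta_0$ changes the conditional probability by at most $\min\{1,Cs^2(s+|y_k|)^{-3}\}$. These bounds sum over $k$ to $O(1)$, uniformly in $s$. The replacement thus costs $O(n^{-1/2})$.

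Outside an event of probability $O(1/n)$ for $(\zeta_0,\zeta_1)$, both coordinates of
\[
\bigl(k\mu_0+\sigma_0\sqrt k\,\zeta_0,\ -(n-k)\mu_1+\sigma_1\sqrt{n-k}\,\zeta_1\bigr)
\]
increase with the real variable $k\in[n/4,3n/4]$. The same argument therefore replaces $-X'_{n-k}$ by the second coordinate. Given $(\zeta_0,\zeta_1)$, the event now says that $J$ lies in an interval. By (B), we may replace $J$ by $n/2+\sqrt n\,\zeta/2$ at a cost $O(n^{-1/2})$.

The resulting vector is within $C|\zeta|(|\zeta_0|+|\zeta_1|)$ of $n\E\xi_1+\sqrt n\,\Gamma$. The latter lies in $I$ when $\zeta$ exceeds a threshold $z(\zeta_0,\zeta_1)$, and not when $\zeta$ is below it. Since $\mu_i\ge c_0$, the two events can differ only if $|\zeta-z|\le Cn^{-1/2}|\zeta|(|\zeta_0|+|\zeta_1|)$. Apply (N).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Constants depend on $K$ and $\beta_0$, and errors $O(m^{-1/2})$ are allowed. Let $A$ be the band $\prod_{t\in\Tc}[a_t,b_t]$. By \eqref{eq:mom}, we may clip all $a_t,b_t$ to $[-\beta_0\sqrt m,\beta_0\sqrt m]$ at a cost $O(1/m)$. Then $t+a_t/\sqrt m$ and $t+b_t/\sqrt m$ lie in $[0,1]$.

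\emph{Step 1: special observations.} Put $M=4K^2/\beta_0$ and
\[
E_0=\{U\le\beta_0,\ \beta_0/4\le v\le M\},\qquad E_1=\{U>1-\beta_0,\ \beta_0/4\le v\le M\}.
\]
We have $Q(v<\beta_0/4)\le\beta_0/4$ and $Q(v>M)\le K^2/M=\beta_0/4$. Hence $Q(E_i)\ge\beta_0/2$ and $P(E_i)\ge p:=\beta_0/(2M)$. We may therefore take $P^s=\frac12P(\cdot\mid E_0)+\frac12P(\cdot\mid E_1)$ in the decomposition above.

Condition on the marks and the regular observations. Let $n$ be the number of special observations, and let $X$ and $X'$ be their total weights in $E_0$ and $E_1$. If $\bar v>0$, each constraint defining $\{\Zm\in A\}$ prescribes the sign of
\[
\sum_iv_i(\ind\{U_i\le t\}-\alpha)=\text{constant}+(1-\alpha)X-\alpha X'
\]
for some $\alpha\in[0,1]$. In the variable $(X,-X')$, the event is thus a difference of two nested increasing sets. Lemma~\ref{lem:plane} replaces this variable by $n\E\xi_1+\sqrt n\,\Gamma$. Replacing $\sqrt n\,\Gamma$ by $\sqrt{mp}\,\Gamma$ costs a further $C|n-mp|/m$ in total variation. Averaged over $n$, these errors are $O(m^{-1/2})$.

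After the replacement, $H_m/\sqrt m$ has become $\tilde H_m/\sqrt m+\Gamma^\circ+\zeta d$. Here $\Gamma^\circ$ is a Gaussian vector depending on $(\zeta_0,\zeta_1)$, and
\[
d_t=\tfrac12\sqrt p\,\{(1-t)\mu_0+t\mu_1\}\in[c,C].
\]
The mean weight has become $\bar v'=1+(\tau+c'\zeta)/\sqrt m$, where $|c'|\le C$, $\E\tau^2\le C$ and $\tau$ is independent of $\zeta$. With $y=\tilde H_m/\sqrt m+\Gamma^\circ$, the event has become $a\bar v'\le y+\zeta d\le b\bar v'$.

\emph{Step 2: the denominator.} Put
\[
l(y)=\max_t\frac{a_t-y_t}{d_t},\qquad u(y)=\min_t\frac{b_t-y_t}{d_t},
\]
so that $y+\zeta d\in A$ if and only if $l(y)\le\zeta\le u(y)$. Except with probability $O(1/m)$, we have $\bar v'\ge1/2$. In that case $(y+\zeta d)/\bar v'$ is within $\eta(1+\zeta^2)$ of $y+\zeta d$, where $\eta=C(1+\|y\|)(1+|\tau|)/\sqrt m$. If exactly one of these two vectors lies in $A$, then $\zeta$ is within $C\eta(1+\zeta^2)$ of $l(y)$ or $u(y)$. By (N), this has probability at most $C\E\eta=O(m^{-1/2})$. Therefore
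\[
\Prob(\Zm\in A)=\E\Psi(\tilde H_m/\sqrt m)+O(m^{-1/2}),\qquad\Psi(x)=\Prob(x+\Gamma^\circ+\zeta d\in A).
\]
By the law of total covariance, $\Lb$ has the law of $\tilde\Lb+\Gamma^\circ+\zeta d$ with independent terms. Hence $\Prob(\Lb\in A)=\E\Psi(\tilde\Lb)$.

\emph{Step 3: convexity.} We have $\Psi(x)=\E\psi(x+\Gamma^\circ)$, where $\psi=(1-\Phi(-u)-\Phi(l))_+$. The functions $l$ and $-u$ are convex and $C$-Lipschitz. Since $\phi$ has bounded variation, $\Phi$ is a difference of two nondecreasing convex Lipschitz functions. Thus $\psi=(f-g)_+=\max\{f,g\}-g$ with $f,g$ convex and $C$-Lipschitz. So $\Psi$ is also a difference of convex $C$-Lipschitz functions, and Proposition~\ref{prop:convex} applies to each.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{Accumulation of skewness}

\begin{lemma}\label{lem:tree}
There are absolute constants $c>0$ and $\rho\in(0,1/4]$ with the following property. Let $Y$ be a centered compound Poisson process with jumps in $[1,2]$ and $\Var Y(t)=t$. For each $J\ge1$ there are $s^2\in[3\rho^{-2J},4\rho^{-2J}]$, times $t_1,\dots,t_{2^J}\in[0,s^2]$ and numbers $0\le b_j\le2s$ such that
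\[
\E\max_j(Y(t_j)-b_j)-\E\max_j(W(t_j)-b_j)\ge cJ.
\]
\end{lemma}

\begin{proof}
\emph{One increment.} Let $\theta\in[1,2]$ be the third cumulant of $Y(1)$. For $\sigma\ge1$ and all real $y$,
\begin{equation}\label{eq:ramp}
\E(Y(\sigma^2)-y)_+-\E(\sigma\zeta-y)_+=\frac\theta6\,\frac y\sigma\,\phi\Bigl(\frac y\sigma\Bigr)+O(1/\sigma).
\end{equation}
To prove this, use $|x|=\pi^{-1}\int_\R(1-\cos ux)u^{-2}\dd u$. If $\varphi$ is the characteristic function of $Y(\sigma^2)$, it suffices to show that
\[
\int_\R\bigl|\varphi(u)-e^{-\sigma^2u^2/2}(1-i\theta\sigma^2u^3/6)\bigr|\,u^{-2}\dd u\le C/\sigma .
\]
For $|u|\le1$, Taylor expansion of $\log\varphi$ bounds the difference by $C(\sigma^2u^4+\sigma^4u^6)e^{-c\sigma^2u^2}$. For $|u|>1$ the Gaussian term is negligible. By Jensen's inequality, $|\varphi(u)|$ is at most the average of $e^{-n(1-\cos ux)}$ over the jump size $x$, where $n\ge\sigma^2/4$ is the expected number of jumps. For each $x\in[1,2]$, this periodic function has mean $O(1/\sigma)$ over a period. This proves \eqref{eq:ramp}.

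\emph{The construction.} Put $\sigma_k=\rho^{-k}$. A block of order $0$ is a single monitored time. A block of order $k+1$ consists of a gap, a block of order $k$, a gap, another block of order $k$, and a gap. Each of the three gaps has length $\sigma^2$, where $\sigma=\sigma_{k+1}$, and the boundary rises by $\sigma$ across the middle one. For $k\ge1$, a block of order $k$ has $2^k$ monitored times, length in $[3\sigma_k^2,4\sigma_k^2]$, and total rise at most $2\sigma_k$.

Let $A$ be the maximum of process minus boundary over the monitored times of a block, measured from the start of the block. Let $B$ be the same maximum measured from its end. Write $\xi_0,\xi_1,\xi_2$ for the increments over the gaps and $(A_1,B_1)$, $(A_2,B_2)$ for the two sub-blocks. Then
\begin{gather*}
(A,B)=\Lambda(\xi+y),\qquad \xi=(\xi_0,\xi_1,-\xi_2),\qquad y=(A_1,A_2-B_1,B_2),\\
\Lambda(z)=\bigl(z_1+(z_2-\sigma)_+,\ z_3+(\sigma-z_2)_+\bigr).
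\end{gather*}
Superscripts $P$ and $G$ refer to $Y$ and $W$. For order $k$ put $\delta_k=\E A^P-\E A^G$, which also equals $\E B^P-\E B^G$. The vectors
\[
x_k^P=(A^P-\delta_k,B^P-\delta_k),\qquad x_k^G=(A^G,B^G)
\]
have the same mean. By Doob's inequality, their expected norms are at most $C\sigma_k$. From now on, form $y^P$ from two copies of $x^P_k$. Then
\[
x_{k+1}^G=\Lambda(\xi^G+y^G),\qquad x_{k+1}^P=\Lambda(\xi^P+y^P)-(e_k,e_k),
\]
where
\[
e_k=\delta_{k+1}-\delta_k=\E(\xi_1^P+y_2^P-\sigma)_+-\E(\xi_1^G+y_2^G-\sigma)_+.
\]

\emph{Contraction.} Let $d_k$ be the supremum of $|\E f(x_k^P)-\E f(x_k^G)|$ over locally Lipschitz $f$ with $|\nabla f(x)|\le1+|x|/\sigma_k$. Then $d_0=0$. If $\psi:\R^3\to\R$ satisfies $|\nabla\psi(z)|\le1+|z|/\sigma$, we claim that
\begin{align}
|\E\psi(\xi^P+y^P)-\E\psi(\xi^G+y^P)|&\le C,\label{eq:c1}\\
|\E\psi(\xi^G+y^P)-\E\psi(\xi^G+y^G)|&\le C\rho\,d_k,\label{eq:c2}
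\end{align}
with $C$ independent of $\rho\le1/4$.

For \eqref{eq:c1}, replace one coordinate at a time and integrate the bound (B) against the partial derivative of $\psi$.

For \eqref{eq:c2}, let $\bar\psi(y)=\E\psi(\xi^G+y)$. Its gradient is at most $C(1+|y|/\sigma)$ and its Hessian is at most $C(1+|y|/\sigma)/\sigma$. Using the Hessian for $|y|\le\sigma$ and the gradient otherwise, we get $|\nabla\bar\psi(y)-\nabla\bar\psi(0)|\le C|y|/\sigma$. Subtract the linear part of $\bar\psi$ at $0$, which has the same mean in both models. Now replace the two sub-blocks one at a time. Averaged over the other sub-block, the function of each has gradient at most $C(|x|+\sigma_k)/\sigma=C\rho(1+|x|/\sigma_k)$. This gives \eqref{eq:c2}.

Taking $\psi(z)=(z_2-\sigma)_+$ gives $|e_k|\le C(1+\rho d_k)$, and trivially $|e_k|\le C\sigma$. Taking $\psi$ proportional to $f\circ\Lambda$, and accounting for the shift by $e_k$, gives $d_{k+1}\le C(1+\rho d_k)$. For small $\rho$, the $d_k$ are therefore bounded by an absolute constant.

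Finally, apply \eqref{eq:ramp} conditionally on $y_2^P$, and then \eqref{eq:c2}. Since $\E|y_2^P|\le C\rho\sigma$ and $1/\sigma\le\rho$,
\[
e_k=\theta\phi(1)/6+O(\rho).
\]
For a small absolute $\rho$, this gives $\delta_J\ge J\phi(1)/12$.
\end{proof}

\subsection{Transfer to the calibration sample}

\begin{lemma}\label{lem:transfer}
Let $\nu$ be a measure on $(0,\infty)$ that is at most $m$ times the law of $v$ and has mass $n\in[1/16,m^{1/8}]$. Put $s^2=\int x^2\dd\nu$ and $\varepsilon=m^{-1/4}+s\sqrt{n/m}$. Let $Y$ be the centered compound Poisson process with L\'evy measure $\nu$. For finitely many $u_j\in[0,1]$ and $|b_j|\le2s$, put
\[
M^P=\max_j(Y(u_j)-b_j),\qquad M^G=\max_j(sW(u_j)-b_j).
\]
For $m\ge m_0(K,\beta_0)$, there are a model with the given law of $v$ and a set $\Tc\subset[\beta_0,1-\beta_0]$, with one level for each point of $\{0\}\cup\{u_j\}$, whose one-sided band distance $\Delta$ satisfies
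\[
|\E M^P-\E M^G|\le C(K)\bigl(\sqrt m\,\Delta+s\varepsilon+m^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mu=\int x\dd\nu\le s\sqrt n$. Since $s\le K\sqrt m$, the ratio $\mu/m$ is small for large $m$. Split the law of $v$ into the \emph{middle} part $\nu/m$ and two multiples of the remainder, with first moments $1/2$ and $1/2-\mu/m$. On these three parts let $U$ be independent of $v$ and uniform on $(\frac12,\frac12+\frac\mu m)$, $(0,\frac12)$ and $(\frac12+\frac\mu m,1)$, respectively. Then $\E[v\ind\{U\le t\}]=t$. Taking $(v,U)$ as the covariate and $U$ as the score defines a model. The levels are $t_0=1/2$ and $t_j=1/2+u_j\mu/m$.

Let $y_j=\sum_iv_i\ind\{t_0<U_i\le t_j\}$, let $y_*$ be the total middle weight, and put $M=\max_j(y_j-u_j\mu-b_j)$. Then $\E M^2\le Cs^2$, as in \eqref{eq:mom}, and $\E y_*^2\le Cs^2n$. Put $Z_0=\Zm(t_0)$ and $Z_*=\max_j(\Zm(t_j)-b_j/\sqrt m)$. On $\{\bar v>0\}$,
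\[
|\sqrt m\,(Z_*-Z_0)-M|\le y_*\,|1/\bar v-1|.
\]
Expand $\Phi$ to first order and discard the event $\bar v<1/2$ by \eqref{eq:mom}. This gives
\[
\sqrt m\,\{\E\Phi(Z_*)-\E\Phi(Z_0)\}=\E[M\phi(Z_0)]+O(s\varepsilon+m^{-1/2}).
\]

To factor the expectation, replace each middle observation by an independent draw from $P$ conditioned on the other two parts. Let $Z^\circ$ be $H_m(t_0)/\sqrt m$ computed from the new sample. It is independent of $M$. By \eqref{eq:mom} and boundedness of $\phi$, the $L_2$-distance from $\phi(Z_0)$ to $\phi(H_m(t_0)/\sqrt m)$ is $O(m^{-1/4})$. The $L_2$-distance from the latter to $\phi(Z^\circ)$ is at most $C(s\sqrt n+n)/\sqrt m\le C\varepsilon$. Hence $\E[M\phi(Z_0)]=\E M\,\E\phi(Z_0)+O(s\varepsilon)$.

The number of middle points is binomial$(m,n/m)$. It can be coupled with a Poisson count with expected difference at most $n^2/m$. So $|\E M-\E M^P|\le n\mu/m\le s\varepsilon$, and
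\begin{equation}\label{eq:tr}
\sqrt m\,\{\E\Phi(Z_*)-\E\Phi(Z_0)\}=\E M^P\,\E\phi(Z_0)+O(s\varepsilon+m^{-1/2}).
\end{equation}

The same formula holds with $\Lb$ and $M^G$ in place of $\Zm$ and $M^P$. Indeed, $G(t_j)-G(t_0)=u_js^2/m$. The term $(t_j-t_0)W(K^2)$ has $L_2$-norm $O(\mu/m)$. Removing the middle increment of $W$ changes $\Lb(t_0)$ by $O(s/\sqrt m)$ in $L_2$ and makes it independent of the increments in the middle.

Each of $\E\Phi(Z_*)$, $\E\Phi(Z_0)$ and $\E\phi(Z_0)$ is within $\Delta$ of its Gaussian counterpart, since $\Phi$ and $\phi$ have total variation at most one. Also $|\E M^P|\le Cs\le CK\sqrt m$ and $\E\phi(\Lb(t_0))\ge c(K)$. Subtracting the two versions of \eqref{eq:tr} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound is Theorem~\ref{thm:upper}. Write
\[
\alpha=\Bigl(\int_0^1w^2\Bigr)^{1/2}\ge\max\{1,w(1)\},\qquad\lambda=\sup_{1\le x\le L}w(x)\log x.
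\]
The comparison of $R_{m,L}$ with $r_{m,L}$ follows by using $w\le\alpha$ on $[1,2]$ and $w(x)\le\lambda/\log x$ on $[2,L\wedge m]$.

\emph{The first term.} Let $\nu$ be $1/16$ of the image under $w$ of Lebesgue measure on $(0,1)$. For large $m$ it lives on $(0,\infty)$, with $n=1/16$ and $s=\alpha/4$. Take $(u_1,u_2)=(0,1)$ and $b_j=0$, so that there are two levels. Since $Y(1)$ is centered and at least $-\mu$,
\[
\E M^P=\E(-Y(1))_+\le\mu\le s/4,\qquad\text{while}\qquad\E M^G=s/\sqrt{2\pi}.
\]
Because $K<\infty$, we have $\alpha/\sqrt m\to0$ and hence $\varepsilon\to0$. Lemma~\ref{lem:transfer} gives $\sqrt m\,\Delta\ge c\alpha$ for $m\ge m_0$.

\emph{The second term.} We may assume $\lambda>C_1\alpha$, where $C_1=C_1(K)$ is large. Choose $x\le L$ such that $a=w(x)$ satisfies $a\log x\ge2\lambda/3$. Then $\log x\ge2C_1/3$, $x<m$ and $a\le K\sqrt{m/x}$. By the definition of $\lambda$,
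\[
w(x^{3/4})\le\frac{4\lambda}{3\log x}\le2a.
\]
So $w$ takes values in $[a,2a]$ on the interval $(x^{3/4},x)$, whose length exceeds $x^{1/8}$.

Let $J$ be the largest integer with $4\rho^{-2J}\le x^{1/8}$. Then $J\asymp\log x$ and $2^J+1\le L$. Let $\nu$ be a multiple of the image of Lebesgue measure on $(x^{3/4},x)$ under $w$, chosen so that $s^2/a^2$ is the length supplied by Lemma~\ref{lem:tree}. Its mass satisfies $3/4\le n\le x^{1/8}$, so Lemma~\ref{lem:transfer} applies. After rescaling space and time, Lemma~\ref{lem:tree} gives $\E M^P-\E M^G\ge caJ$. Also
\[
s\varepsilon\le2a\sqrt n\,m^{-1/4}+4a^2n^{3/2}m^{-1/2}\le C(K)\,a .
\]
Therefore $caJ\le C(K)(\sqrt m\,\Delta+a+m^{-1/2})$. Since $aJ\asymp\lambda>C_1$ and $J\ge cC_1$, taking $C_1$ large gives $\sqrt m\,\Delta\ge c(K)\lambda$.
\end{proof}

\section{Proofs for Section~\ref{sec:cov}}\label{app:cov}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
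Put $t_j=b_j-x\sigma_j/\sqrt m$. By \eqref{eq:dual}, $\{T_m\le x\}=\{\Zm(t_j)<x\sigma_j\ \forall j\}$ almost surely. If the $t_j$ stay in $[\beta_0/2,1-\beta_0/2]$, with $L$ fixed and $v$ bounded, Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:shift}
\Prob(T_m\le x)=\Prob(\Lb(t_j)\le x\sigma_j\ \forall j)+O(m^{-1/2}).
\end{equation}

(a) Put $h=m^{-1/2}$, $b_1=1/2$ and $b_2=1/2+h$. Let $v$ be the function of $U$ that equals $2$ on $(b_1,b_2]$ and $v_0=(1-h)/(1-h/2)$ elsewhere. Let $U$ have density $1/v$ under $P$; this density integrates to one. Then $G'=v$, and $\Var\Lb(t)=1/4+O(h)$ for $t=1/2+O(h)$.

Take $x=4$. Then $x\sigma_j=2+O(h)$, $t_2=1/2-h+O(h^2)$ and $t_2-t_1=h+O(h^2)$. The interval $[t_1,t_2]$ lies where $v=v_0$, so
\[
\Var(\Lb(t_2)-\Lb(t_1))=h+O(h^2),\qquad\Var(\Lb(b_2)-\Lb(b_1))=2h+O(h^2).
\]
Consider a centered Gaussian pair $(X_1,X_2)$ with variances $1/4+O(h)$, such that $D=X_2-X_1$ has variance $\gamma h+O(h^2)$, where $\gamma\in\{1,2\}$. The covariance of $X_1$ and $D$ is $O(h)$. Hence $X_1=X^\circ+\beta D$, with $\beta=O(1)$ and $X^\circ$ independent of $D$ with variance $1/4+O(h)$. Conditioning on $D$ and expanding gives
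\[
\Prob(X_1\le x\sigma_1,\,X_2\le x\sigma_2)=\Phi(4)-2\phi(4)\,\E D_++O(h)=\Phi(4)-2\phi(4)\sqrt{\frac{\gamma h}{2\pi}}+O(h).
\]
By \eqref{eq:shift}, $\Prob(T_m\le4)$ has this form with $\gamma=1$. The probability $\Prob(T\le4)$ has it with $\gamma=2$. Their difference is of order $\sqrt h=m^{-1/4}$.

(b) The covariance of $(\Lb(b_j))_j$ is nonsingular, because $G$ is strictly increasing. Since $G$ is Lipschitz, the covariance of $(\Lb(t_j))_j$ differs from it by $O(|x|/\sqrt m)$. For $|x|\le\epsilon\sqrt m$ with $\epsilon$ small, the $\chi^2$-divergence between these Gaussian laws is therefore $O(x^2/m)$. Apply the Cauchy--Schwarz inequality to the event or to its complement. The Gaussian probability in \eqref{eq:shift} then differs from $\Prob(T\le x)$ by at most
\[
C|x|m^{-1/2}\min\{\Prob(T\le x),\Prob(T>x)\}^{1/2}=O(m^{-1/2}).
\]
For larger $|x|$, use monotonicity of the two distribution functions.
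\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Constants depend on $B$ and $\beta_0$. We may assume that $m$ is large and that $\delta+1/m<1$. Put $\hat G(t)=m^{-1}\sum_iv_i^2\ind\{U_i\le t\}$, and regard $G$ and $\hat G$ as measures. Let $\epsilon=C_2\sqrt{\log m/m}$. Bisect $[0,1]$ repeatedly into halves of equal $G$-mass, stopping at the last generation whose cells have mass at least $4\epsilon^2$. There are $O(\log m)$ generations and $O(m)$ grid points.

For $C_2$ large, Bernstein's inequality and a union bound give an event $\mathcal E$ of probability $1-O(1/m)$ on which
\[
|\bar v-1|\le\epsilon,\qquad\sup_t|\Fh(t)-t|\le\epsilon,\qquad\bigl|\hat G(I)^{1/2}-G(I)^{1/2}\bigr|\le\epsilon
\]
for all intervals $I$ with endpoints in the grid. Fix a sample in $\mathcal E$.

\emph{Comparing the clocks.} Conditionally on the sample, $\hat{\mathbb Z}^\xi_m(t)=(\hat W(t)-\Fh(t)\hat W(1))/\bar v$, where $\hat W$ is a Brownian motion run on the clock $\hat G$. Construct $W\circ G$ and $\hat W$ on the grid by successive refinement, from the same standard normal variables $\eta_0$ and $\eta_I$. Thus
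\[
W(G(t))=\eta_0\frac{G(t)}{\sqrt{G(1)}}+\sum_{I\ni t}\eta_Is_I(t).
\]
For a cell $I$ with left endpoint $l$ and halves $I_1,I_2$,
\[
s_I(t)=G((l,t])\sqrt{\frac{G(I_2)}{G(I_1)G(I)}}\qquad(t\in I_1),
\]
and symmetrically on $I_2$. The same formulas with $\hat G$ give $\hat W$.

On $\mathcal E$, the masses of $I,I_1,I_2$ change by factors $1+O(\epsilon/\sqrt{G(I)})$ lying in $[1/4,9/4]$. The mass of $(l,t]$ changes by $O(\epsilon\sqrt{G(I)})$. Each coefficient therefore changes by $O(\epsilon)$. At each grid point, the difference of the two processes is centered Gaussian with variance $O(\epsilon^2\log m)$. Between consecutive grid points, both clocks advance by $O(\epsilon^2)$. Gaussian tail bounds now give a coupling in which, with conditional probability at least $1-1/m$,
\[
\|\hat{\mathbb Z}^\xi_m-\Lb\|\le\epsilon':=C\epsilon\log m .
\]

\emph{The critical value.} For $\beta\in\Bc$, the level $\beta'=\Fh(\beta)$ is within $\epsilon\le m^{-1/2}\log m$ of $\beta$. No positive weight lies in $(\hat u(\beta'),\beta]$, so $\hat{\mathbb Z}^\xi_m(\hat u(\beta'))=\hat{\mathbb Z}^\xi_m(\beta)$. The supremum defining $\hat c$ therefore dominates $\sup_\Bc\hat{\mathbb Z}^\xi_m$. Let $c_0$ be the $(1-\delta-1/m)$-quantile of $\sup_\Bc\Lb$. The coupling gives $\hat c\ge c_0-\epsilon'$ on $\mathcal E$.

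\emph{Conclusion.} By \eqref{eq:dual}, under-coverage at some $\beta\in\Bc$ implies $\sup_\Bc\Zm\ge\hat c$. By right-continuity, this supremum may be taken over a fixed countable subset of $\Bc$. Theorem~\ref{thm:upper}(b) bounds the failure probability by
\[
\Prob\Bigl(\sup_\Bc\Lb\ge c_0-\epsilon'\Bigr)+Cm^{-1/2}\log m .
\]
For $t\in[\beta_0,1-\beta_0]$, $\Lb(t)$ is $(1-t)W(G(\beta_0))$ plus a process independent of $W(G(\beta_0))$. Also $G(\beta_0)\ge\beta_0^2$, by the Cauchy--Schwarz inequality. Hence $\sup_\Bc\Lb$ has a density bounded by $\beta_0^{-2}$. The first term above is therefore at most $\delta+1/m+C\epsilon'$, and $\epsilon'=O(m^{-1/2}\log^{3/2}m)$.
\end{proof}

\end{document}
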